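\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\hfill$\square$\medskip}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cQ}{{\cal Q}}

\begin{document}

\title{Graph products and the Ramanujan bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a graph product which, like the zig-zag product, replaces each
vertex of a regular graph $G$ by a fixed cloud and joins the clouds along walks
of length at most $k$, giving a graph of degree $D$.
For suitable very good expanders $G$, the normalized second eigenvalue of the
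new graph is at least $c_kD^{-k/(2k+1)}$, and this exponent is attained for
every $k$.
If $k$ grows with $D$, but $k\le(\log D)^{6/5}$, there is still a lower bound
$D^{-1/2}(\log D)^{1/50}$.
Thus none of these products reaches the Ramanujan order $D^{-1/2}$ asked for by
Reingold, Vadhan and Wigderson.
\end{abstract}

\section*{Introduction}

Let $n\ge3$, and let $\Gamma$ be the free product of $n$ groups of order two,
whose generators we call {\it letters} or {\it colours}.
An {\it $n$--graph}, $G$, is a finite set $\Omega$ with a fixed point free
involution $x\mapsto xa$ for each letter $a$.
In other words, it is an $n$--regular graph with a proper edge colouring.
For any regular graph, directed or not, $\lambda(\cdot)$ will denote the norm
of the unnormalized adjacency operator on the functions of mean zero.

A {\it product}, $X$, of {\it degree} $D$ consists of a finite set $V$, the
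cloud, and a multiset $E$ of {\it edges} $e=(v,w,v')\in V\times\Gamma\times V$,
such that each point of $V$ is the source, $v$, of $D$ edges and the target,
$v'$, of $D$ edges.
Its {\it length} is the greatest length of the reduced words $w$ that occur.
Applied to an $n$--graph $G$, it gives the $D$--regular graph $X(G)$ on
$\Omega\times V$ with edges
\begin{equation}\label{eq-prod}
(x,v)\longrightarrow(xw,v'),\qquad x\in\Omega,\quad(v,w,v')\in E.
\end{equation}
This graph is undirected when $E$ is invariant under reversal.
We do not assume this, and we place no restriction on the size of the cloud.
Products are thus matrix polynomials, as in~\cite{BC} and~\cite{OW}, with
nonnegative integer coefficients.

The first example is the zig-zag product of Reingold, Vadhan and
Wigderson~\cite{RVW}.
It has length $1$, and gives $\lambda(X(G))=O(D^{3/4})$ whenever $\lambda(G)/n$
is small enough.
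Their derandomized zig-zag product has length $2$ and gives $O(D^{2/3})$.
They asked whether a similar product could give $O(D^{1/2})$, the order of
magnitude for Ramanujan graphs (see~\cite{BT}).
Ben-Aroya and Ta-Shma~\cite{BT} obtained the exponent $(k+2)/(2k+2)$ with
length $k$, and $D^{1/2+o(1)}$ with length about $\sqrt{\log D}$.
These products reduce a large degree $n$.
In the opposite situation, where $n$ is fixed and $D$ is large, Jeronimo,
Mittal, Roy and Wigderson~\cite{JMRW} reached $D^{1/2+o(1)}$ with a one-point
cloud and length $O(\log D)$.
In both situations it was not known whether the term $o(1)$ can be removed.
The closest lower bound is that of Cohen, Cohen and Maor~\cite{CCM}, who
determined the best possible expansion of the zig-zag product itself.
Its behaviour on random graphs is found in~\cite{DM}, and that of the
derandomized square is studied in~\cite{AR}.
Each of these results concerns one particular product.

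Here we prove lower bounds for all products of a given length.
We show that the best exponent for degree reduction with length $k$ is exactly
$(k+1)/(2k+1)$.
So the answer to the question of~\cite{RVW} is negative for products of bounded
length.
The products that attain this exponent improve on those above; for instance,
$O(D^{2/3})$ is possible with length $1$.
We then show that the answer remains negative for all lengths up to
$(\log D)^{6/5}$, both for large $n$ and for fixed $n$.
This range includes every product that spends at least one new random bit on
each step in $G$, and all the products mentioned above.
Our arguments do not decide the case of longer products, nor do they apply to
constructions that use more about $G$ than a bound on $\lambda(G)$.

For bounded length it is enough to plant a small subgraph in a nearly Ramanujan
graph.
For greater lengths we deform the regular representation of $\Gamma$, and then
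pass from representations to finite graphs.

\section{Finite graphs and orthogonal representations}

This section provides the graphs to which products will be applied.
The idea of planting a subgraph without spoiling the spectrum goes back to
Kahale~\cite{Kah}.
Random graphs with prescribed pair statistics, as in Lemma~\ref{lem-conc}, are
familiar from Bowen's work~\cite{Bow} on actions of free groups.

By a {\it representation} we mean a family $u=(u_a)$ of orthogonal involutions
of a separable real Hilbert space, indexed by the letters.
For a word $w=a_1\cdots a_\ell$ put $u(w)=u_{a_\ell}\cdots u_{a_1}$, and for a
product $X$ put
\[
X(u)=\sum_{(v,w,v')\in E}u(w)\otimes e_{v'v},
\]
where the $e_{v'v}$ are the matrix units on $\ell^2(V)$.
An $n$--graph gives the representation $\delta_x\mapsto\delta_{xa}$, and then
$X(u)$ is the adjacency operator of~(\ref{eq-prod}).
The same formula on $\ell^2(\Gamma)$ defines the regular representation, $r$.
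By Fell's absorption principle and Kesten's formula for the norm of a tree,
\begin{equation}\label{eq-fell}
\Big\|\sum_ar_a\otimes z_a\Big\|=2\sqrt{n-1}
\end{equation}
for every representation $z$ on a nonzero space.

We need two published results.
Friedman's theorem~\cite{Fri} (see also~\cite{BC}) says that if $G$ is made of
$n\ge3$ independent uniform perfect matchings and $\varepsilon>0$, then
$\lambda(G)\le2\sqrt{n-1}+\varepsilon$ with probability tending to $1$ as
$|\Omega|\to\infty$.
In such a graph the ball of any fixed radius around most vertices is a tree.
Lemma~3.3 of Bilu and Linial~\cite{BL} says that a real symmetric matrix
$\Delta$ has norm $O(\alpha(1+\log(d/\alpha)))$, where $\alpha\le d$, provided
that its rows have $\ell^1$--norm at most $d$, its diagonal entries have modulus
at most $\alpha$, and
$|\langle\Delta1_S,1_T\rangle|\le\alpha\sqrt{|S||T|}$ for all disjoint $S,T$.
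Logarithms are natural.

\begin{lemma}\label{lem-plant}
Let $Y$ be a finite graph whose edges are properly coloured by the letters, and
let $D\ge1$.
If $Y$ is a tree, or has maximal degree at most $D+1$, then $Y$ is a coloured
subgraph of arbitrarily large $n$--graphs $G$ with $\lambda(G)\le2\sqrt n+6D$.
\end{lemma}

\bproof
Take a large random graph as in Friedman's theorem, with $\varepsilon=1$.
It contains $Y$ if $Y$ is a tree.
Otherwise, identify the vertices of $Y$ with points at mutual distance at least
$3$, each having $n$ distinct neighbours.
For every edge $\{y,y'\}$ of $Y$ of colour $a$, replace the edges $\{y,ya\}$ and
$\{y',y'a\}$ by $\{y,y'\}$ and $\{ya,y'a\}$.
Altogether we add $Y$ and a matching, and remove a disjoint union of stars.
The adjacency operator changes in norm by at most $(D+1)+1+\sqrt{D+1}$.
\eproof

\begin{lemma}\label{lem-conc}
There is an absolute constant $C_1$ with the following property.
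Take an $n$--graph on $\Omega=\bigsqcup_{q\in\cQ}\Omega_q$, and conjugate its
involutions by independent uniform elements of
$\prod_q{\rm Sym}(\Omega_q)$.
Let $A$ be the resulting adjacency operator, and let $\Pi$ be the projection
onto the functions that are constant on each $\Omega_q$.
If all $|\Omega_q|$ are large enough in terms of $n$ and $|\cQ|$, then with
positive probability
\[
\|A-\Pi A\Pi\|\le C_1\sqrt n\,\log^2n.
\]
\end{lemma}

\bproof
Let $m_q=|\Omega_q|$, and let $m_a(q,q')$ be the number of $x\in\Omega_q$ with
$xa\in\Omega_{q'}$.
These numbers are not random, and $B=\Pi A\Pi$ has the entry
$\sum_am_a(q,q')/(m_qm_{q'})$ throughout $\Omega_q\times\Omega_{q'}$.
Both $A$ and $B$ have row sums $n$.

For $S\subseteq\Omega$ and $x\in\Omega_q$, put
$s(x)=s_q=|S\cap\Omega_q|/m_q$, and let
\[
h(S)=\sum_{x\in S}\log(e/s(x))\ge|S|.
\]
Define $t(y)$ from a set $T$ in the same way.
Since $\binom mj\le(em/j)^j$, we have
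\[
\sum_{S\ne\emptyset}e^{-2h(S)}\le
\prod_q\Big(1+\sum_{j=1}^{m_q}\big(j/(em_q)\big)^j\Big)-1,
\]
which tends to $0$ as $\min_qm_q\to\infty$.
We may therefore exclude, for every pair of disjoint nonempty sets $S,T$,
events of total probability at most $3e^{-2h(S)-2h(T)}$.
Put $\eta=e^{-2}n^{-4}$.
Call $S$ {\it thin} if $s\le\eta$ on $S$, and {\it thick} if $s>\eta$ on $S$.

We first treat thin sets.
Because $m(m-1)\cdots(m-j+1)\ge(m/e)^j$, any given collection of distinct
coloured edges between $S$ and $T$ is present with probability at most the
product, over these edges, of $e^2m_a(q,q')/(m_qm_{q'})$.
Let
\[
\beta(x,y)=\frac1{n\sqrt{s(x)t(y)}},\qquad
Z=\sum_{x\in S,\,y\in T}A(x,y)\log(1+\beta(x,y)).
\]
Expanding the product $e^Z$ gives
\[
\log\E e^Z\le\frac{e^2}n\sum_{a,q,q'}m_a(q,q')\sqrt{s_qt_{q'}}
\le\frac{e^2}2(|S|+|T|).
\]
By Markov's inequality we may assume that $Z\le6(h(S)+h(T))$ for all $S,T$.
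If $S$ is thin, then
$\log\beta(x,y)\ge\frac14\log(e/s(x))+\frac14\log(e/t(y))$.
Hence the bipartite graph between $S$ and $T$ has a vertex of degree at most
$24$.
Subsets of thin sets are thin, so removing vertices one at a time shows that
$\langle A1_S,1_T\rangle\le24(|S|+|T|)$.
This number is also at most $n\min(|S|,|T|)$, and so it is at most
$7\sqrt{n|S||T|}$.
Moreover,
$\langle B1_S,1_T\rangle\le\min(n|S|,\eta n|T|)\le\sqrt{|S||T|}$.

Now let $S$ and $T$ be thick, with $|S|\le|T|$.
Then $h(S)+h(T)=O(|T|\log n)$.
Write the involution of colour $a$ as $\sigma\tau\sigma^{-1}$, with $\sigma$
random.
For each $x\in S$, reveal first $\sigma^{-1}(x)$ and then
$\sigma(\tau\sigma^{-1}(x))$.
Doing so for all colours determines $\langle A1_S,1_T\rangle$ in $2n|S|$ steps.
The conditional laws of $\sigma$ given two different answers at one step differ
by composition with a transposition, which changes at most two edges.
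By Azuma's inequality, a deviation from the mean by more than $R$ has
probability at most $2\exp(-R^2/(16n|S|))$.
So we may assume that the deviation is $O(\sqrt{n|S||T|\log n})$.
The mean differs from $\langle B1_S,1_T\rangle$ by at most
$n\sqrt{|S||T|}/(\min_qm_q-1)$.

Every set is the disjoint union of a thin set and a thick set.
Hence the lemma of Bilu and Linial applies to $A-B$, with $d=2n$ and $\alpha$
of order $\sqrt{n\log n}$.
\eproof

\begin{theorem}\label{thm-real}
There is an absolute constant $C_0$ with the following property.
Let $u$ be a representation such that
\begin{equation}\label{eq-tensor}
\Big\|\sum_au_a^{\otimes j}\Big\|\le3\sqrt n\qquad\text{for all }j\ge1.
\end{equation}
Then for every product $X$ and every $\varepsilon>0$ there are arbitrarily
large $n$--graphs $G$ with
\[
\lambda(G)\le C_0\sqrt n\,\log^2n,\qquad
\lambda(X(G))\ge\|X(u)\|-\varepsilon.
\]
\end{theorem}

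\bproof
The Gaussian construction \cite[Appendices D and E]{Kec} gives measure
preserving involutions of a probability space, whose operators $U_a$ on the
space $L^2_0$ of functions of mean zero are the direct sums of the symmetric
tensor powers of the $u_a$ of orders $j\ge1$.
Thus $\sum_aU_a$ has norm at most $3\sqrt n$ on $L^2_0$, and $U$ contains $u$.
Choose unit vectors $f=(f_v)$ and $g=(g_v)$ in $L^2_0\otimes\ell^2(V)$, whose
components are simple functions, with
$\langle X(U)f,g\rangle>\|X(u)\|-\varepsilon/2$.
Let $k$ be the length of $X$.
Take a finite partition $\cQ$, into sets of positive measure, for which all
$g_v$ and all $U(w)f_v$ with $|w|\le k$ are measurable.

The matrices $\mu_a(q,q')=\langle U_a1_q,1_{q'}\rangle$ are symmetric and
nonnegative, and their row sums do not depend on $a$.
We can approximate them as closely as we wish by rational matrices with these
properties and with the same zero entries.
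Multiplying by a large integer, we get even integers $m_a(q,q')$.
There is an $n$--graph on a set $\bigsqcup_q\Omega_q$ in which $a$ sends exactly
$m_a(q,q')$ points of $\Omega_q$ into $\Omega_{q'}$.
Let $G$ be obtained from it by Lemma~\ref{lem-conc}.
If the approximation is close enough, then $\Pi A\Pi$ has norm at most
$4\sqrt n$ on the functions of mean zero.
This gives the bound on $\lambda(G)$.

Regard $\cQ$--measurable functions also as functions on $\Omega$.
If $\phi$ and $U_a\phi$ are both $\cQ$--measurable, then
$(U_a\phi)(q')=\phi(q)$ whenever $\mu_a(q,q')>0$.
So the involution $a$ of $G$ also sends $\phi$ to $U_a\phi$.
It follows that the adjacency operator of $X(G)$ sends $f$ to $X(U)f$.
With the uniform probability measure on $\Omega$, the norms, means and inner
products of these functions are as close as we wish to the original ones.
This gives the bound on $\lambda(X(G))$.
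\eproof

\section{Application to graph products}

In this section $X$ is a product of degree $D$, and $N=|V|$.
We shall cut its words in two and count the pieces, as one does in the proof of
Haagerup's inequality~\cite{Haa}.

A {\it cut} is an edge $(v,w,v')$ together with a factorization $w=pq$ without
cancellation.
Let $\cC$ be a set of cuts.
For $c\in\cC$, let $P(c)$ be the number of cuts in $\cC$ with the same pair
$(v,p)$, and let $S(c)$ be the number with the same pair $(q,v')$.
Then
\begin{equation}\label{eq-tree}
\sum_{c\in\cC}\sqrt{P(c)S(c)}\le\|X(r)\|\,|\cC|.
\end{equation}
Indeed, let $f$ take the value $\sqrt P$ at $(p^{-1},v)$ and let $g$ take the
value $\sqrt S$ at $(q,v')$, for the pairs that occur, and let both vanish
elsewhere.
Then $\|f\|^2=\|g\|^2=|\cC|$, and $\langle X(r)f,g\rangle$ is at least the left
side of~(\ref{eq-tree}).

Let $\mu(v,w,v')$ be the multiplicity of $(v,w,v')$ in $E$.
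Computing $\sum_v\|X(r)(\delta_1\otimes\delta_v)\|^2$ gives
\begin{equation}\label{eq-two}
ND\le\sum_{v,w,v'}\mu(v,w,v')^2\le N\|X(r)\|^2.
\end{equation}
Call four edges $e_i=(v_i,w_i,v_i')$ a {\it square} if $v_1=v_2$, $v_3=v_4$,
$v_1'=v_3'$, $v_2'=v_4'$ and $w_2^{-1}w_1=w_4^{-1}w_3$.
The same computation for $X(r)X(r)^*$ gives
\begin{equation}\label{eq-four}
\#\{\text{squares}\}\le N\|X(r)\|^4.
\end{equation}

Finally, for an edge $e=(v,a_1\cdots a_\ell,v')$ and $0\le t\le\ell$, let
$P_t(e)$ be the number of edges with source $v$ whose word begins with
$a_1\cdots a_t$.
Let $S_t(e)$ be the number with target $v'$ whose word ends with
$a_{t+1}\cdots a_\ell$.

\begin{theorem}\label{thm-main}
Let $X$ be a product of degree $D$ and length at most $k$.
\begin{itemize}
\item[{\rm (i)}] If $k<D$, then there are arbitrarily large $n$--graphs $G$ with
\[
\lambda(G)\le2\sqrt n+6D,\qquad
\lambda(X(G))\ge\frac12\Big(\frac D{k+1}\Big)^{\frac{k+1}{2k+1}}.
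\]
\item[{\rm (ii)}] Suppose that $D$ exceeds a certain absolute constant, that
$k\le(\log D)^{6/5}$, and that either $n\ge D^2$ or $n\le(\log D)^{2/5}$.
Then there are arbitrarily large $n$--graphs $G$ with
\[
\lambda(G)\le C_0\sqrt n\,\log^2n,\qquad
\lambda(X(G))\ge\sqrt D\,(\log D)^{1/50}.
\]
\end{itemize}
\end{theorem}

Some condition on $n$ is needed in~(ii), since for $n=D$ the product could
return $G$ unchanged.

\medskip
\bproof
(i). Let $\Lambda$ be the upper limit of $\lambda(X(G))$ as
$|\Omega|\to\infty$, over the $n$--graphs with $\lambda(G)\le2\sqrt n+6D$.
The component along the constants of a fixed, finitely supported function tends
to $0$ as $|\Omega|\to\infty$.
So we may bound $\Lambda$ from below by using nonnegative test functions on
$Y\times V$, for any $Y$ as in Lemma~\ref{lem-plant}, and counting only walks
in $Y$.
In particular, $\Lambda\ge\|X(r)\|$.

Choose $\ell\le k$ so that the multiset $E_\ell$ of edges with words of length
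$\ell$ has $Nd$ elements, where $d\ge D/(k+1)\ge1$.
In this part of the proof, $P_t$ and $S_t$ count only edges in $E_\ell$, and
$\E$ is the average over $E_\ell$.
Applying~(\ref{eq-tree}) to the cuts of these edges with $|p|=t$, we get
\begin{equation}\label{eq-a}
\Lambda\ge\E\sqrt{P_tS_t},\qquad0\le t\le\ell.
\end{equation}
We claim that also
\begin{equation}\label{eq-b}
\Lambda\ge\frac d2\,\E\frac1{\sqrt{P_tS_{t-1}}},\qquad1\le t\le\ell.
\end{equation}

Fix $t$.
The {\it initial tree} of $v$ has as vertices the empty word, which is its
root, and the initial segments of length at most $t-1$ of the words of the
edges in $E_\ell$ with source $v$.
In it, $p$ and $pa$ are joined by an edge of colour $a$.
The {\it final tree} of $v$ is made in the same way from the final segments of
length at most $\ell-t$ of the words with target $v$, joining $q$ to $aq$.
Put $m=D!$.
For every $v$ and every {\it level} $j=0,\dots,J-1$, take $4^jm$ copies of each
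of these two trees.

Let $e=(v,paq,v')\in E_\ell$, where $|p|=t-1$.
Let $i(e)$ be the integer with
\[
4^{i(e)-1}<S_{t-1}(e)/P_t(e)\le4^{i(e)}.
\]
Whenever $j$ and $j+i(e)$ are both levels, add $4^jm/P_t(e)$ edges of colour
$a$ which join the vertex $p$, in copies of the initial tree of $v$ of level
$j$, to the vertex $q$, in copies of the final tree of $v'$ of level $j+i(e)$.
For fixed $(v,p,a,j)$, at most $4^jm$ edges are required.
For fixed $(v',q,a)$ and a fixed level $j'$, each of the $S_{t-1}(e)$ relevant
edges of $E_\ell$ requires at most $4^{j'}m/S_{t-1}(e)$.
Since $p$ does not end with $a$ and $q$ does not begin with $a$, the new edges
can be placed so that the colouring is proper.
The resulting graph $Y$ has maximal degree at most $D+1$.

Let $f$ take the value $2^{-j}$ at $(o,v)$ whenever $o$ is the root of a copy
of the initial tree of $v$ of level $j$, and let it vanish elsewhere.
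Define $g$ likewise from the final trees.
Then $\|f\|^2=\|g\|^2=JmN$.
The walks through the new edges contribute at least
\[
\sum_{e\in E_\ell}(J-|i(e)|)\,\frac m{P_t(e)}\,2^{-i(e)}
\]
to the pairing of $f$ with $g$ under the adjacency operator.
As $2^{i(e)}\le2\sqrt{S_{t-1}(e)/P_t(e)}$, letting $J\to\infty$
proves~(\ref{eq-b}).

Take logarithms in~(\ref{eq-a}) and~(\ref{eq-b}), use Jensen's inequality, and
add the $2\ell+1$ inequalities.
All terms involving $P_t$ or $S_t$ cancel except two, and we obtain
\[
(2\ell+1)\log\Lambda\ge\ell\log(d/2)+\tfrac12\E(\log P_0+\log S_\ell).
\]
By convexity of $x\log x$, both $\E\log P_0$ and $\E\log S_\ell$ are at least
$\log d$.
Hence $\Lambda\ge2^{-1/2}d^{(\ell+1)/(2\ell+1)}$, and~(i) follows.

\medskip
(ii). Now $P_t$, $S_t$ and $\E$ refer to all of $E$, and $\ell=\ell(e)$ is the
length of the word of $e$.
Put $L=\log D$.
Increasing the bound $k$ if necessary, set
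\[
k=L^{6/5},\qquad\delta=L^{-1/5},\qquad K=L^{1/50},\qquad
B=2\log L,\qquad s=\lceil L^{1/5}\log^2L\rceil.
\]
For each letter $a$, let $M_a$ be the matrix whose entry in row $(v',q)$ and
column $(v,p)$ is $\mu(v,paq,v')$ if the word $paq$ is reduced, and $0$
otherwise.
Discard the zero rows and columns, and put $M=\bigoplus_aM_a$.
We write $\|\cdot\|_1$, $\|\cdot\|_2$, etc., for the Schatten norms.

Lemma~\ref{lem-deform} below provides representations $u(\theta)$.
Under either of our hypotheses on $n$ we have $\delta\min(n,D+1)\le\sqrt n$, so
they satisfy~(\ref{eq-tensor}) for $|\theta|\le\delta$.
By Theorem~\ref{thm-real}, it suffices to show that
$\|X(u(\theta))\|>K\sqrt D$ for one such $\theta$.
Suppose this is false.
Then $\|X(r)\|\le K\sqrt D$, and the lemma and~(\ref{eq-two}) give
\begin{equation}\label{eq-M}
\|M\|_1\le4kNK\sqrt D,\qquad\|M\|_2^2\le kNK^2D.
\end{equation}
We shall find too many squares.

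For each edge put
\[
x_t=\log\frac{P_tS_t}D,\qquad y_t=\log\frac D{P_tS_{t-1}},\qquad
d_t=x_{t-1}+y_t=\log\frac{P_{t-1}}{P_t}\ge0.
\]
The letter in position $t$ of an edge determines an entry of $M$, whose column
has sum $P_t$ and whose row has sum $S_{t-1}$.
Dividing each entry by the square root of the product of these sums gives a
contraction, by the Cauchy--Schwarz inequality.
Pairing it with $M$, we find that
$\|M\|_1\ge\sum_e\sum_t(P_tS_{t-1})^{-1/2}$.
Together with~(\ref{eq-M}), and with~(\ref{eq-tree}) for the set of all cuts,
this yields
\begin{equation}\label{eq-exp}
\E\sum_{t=0}^\ell e^{x_t/2}\le K(k+1),\qquad
\E\sum_{t=1}^\ell e^{y_t/2}\le4Kk.
\end{equation}

Since $P_0=S_\ell=D$, we have $\sum_{t=1}^\ell d_t=L-x_\ell$.
By~(\ref{eq-exp}) and Jensen's inequality, $\E x_\ell=O(\log L)$.
Also $e^{d_t/4}\le\frac12(e^{x_{t-1}/2}+e^{y_t/2})$, and $xe^{-x/4}$ decreases
for $x\ge4$.
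So the terms with $d_t>B$ contribute $O(Be^{-B/4}Kk)=o(L)$ to
$\E\sum_td_t$.
Let $d_t'=d_t$ if $d_t\le B$, and $d_t'=0$ otherwise, and put
\[
\Sigma_t=d'_t+\dots+d'_{t+s-1},\qquad1\le t\le\ell-s+1.
\]
Then $\sum_t\Sigma_t\ge s(\sum_td_t'-2sB)$, so
$\E\sum_t\Sigma_t\ge sL/2$ for large $D$.
The terms with $\Sigma_t<sL/(4k)$ contribute at most $sL/4$, and every term is
at most $sB$.
Hence an edge has on average at least $L/(4B)$ positions $t$ with
$\Sigma_t\ge sL/(4k)$.
Call $(e,t)$ {\it good} if this inequality holds and $x_{t-1}\le B$.
By~(\ref{eq-exp}), the second condition removes on average at most
$K(k+1)e^{-B/2}=o(L/B)$ positions.
So there are at least $NDL/(5B)$ good pairs.
For each of them, when $D$ is large,
\begin{equation}\label{eq-good}
P_{t+s-1}S_{t-1}=D\exp(x_{t-1}-d_t-\dots-d_{t+s-1})
\le D\exp(B-\tfrac14\log^2L)\le D/k.
\end{equation}

Let $H$ be the zero-one matrix marking the entries of $M$ that come from good
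pairs.
By H\"older's inequality for Schatten norms,
\[
\frac{NDL}{5B}\le{\rm Tr}(H^*M)\le\|M\|_{4/3}\|H\|_4
\le\|M\|_1^{1/2}\|M\|_2^{1/2}\|H\|_4.
\]
With~(\ref{eq-M}) this gives
\begin{equation}\label{eq-low}
\|H\|_4^4\ge\frac{ND^2L^4}{16(5B)^4k^3K^4}=\frac{ND^2L^{8/25}}{16(5B)^4}.
\end{equation}

On the other hand, $\|H\|_4^4$ counts the ordered pairs of rows and ordered
pairs of columns whose four common entries are marked.
Fix one copy of each multiple edge.
The four entries then give a square $(e_1,e_2,e_3,e_4)$, with words
\[
paq,\qquad paq',\qquad p'aq,\qquad p'aq',
\]
and they are determined by this square and by $t=|p|+1$.
Suppose first that the words of $e_1$ and $e_2$ share their first $t+s-1$
letters.
Given $(e_1,t)$, there are then at most $P_{t+s-1}(e_1)$ choices for the second
row, and at most $S_{t-1}(e_1)$ for the second column.
By~(\ref{eq-good}), this case contributes at most $NDk\cdot D/k=ND^2$.
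Otherwise the longest common initial segment of these two words has length
between $t$ and $t+s-2$, so each square arises for at most $s$ values of $t$.
By~(\ref{eq-four}), we conclude that
\[
\|H\|_4^4\le ND^2(1+sK^4)=O(ND^2L^{7/25}\log^2L).
\]
For large $D$ this contradicts~(\ref{eq-low}).
\eproof

\begin{lemma}\label{lem-deform}
Let $X$ be a product of degree $D$ and length at most $k$, and let $M$ be as
above.
There are representations $u(\theta)$, for $\theta\in\R$, such that $u(0)$ is a
multiple of $r$,
\[
\Big\|\sum_au_a(\theta)^{\otimes j}\Big\|\le2\sqrt n+|\theta|\min(n,D+1)
\qquad\text{for all }j\ge1,
\]
and, for every $\delta>0$,
\[
\|M\|_1\le\Big(k+\frac{e\lceil\log D\rceil}\delta\Big)\,N
\sup_{|\theta|\le\delta}\|X(u(\theta))\|.
\]
\end{lemma}

\bproof
Take a Hilbert space with orthonormal basis $\xi_{v,g}$, $\eta_{v,g}$, for
$v\in V$ and $g\in\Gamma$, on which $r_a$ acts by $g\mapsto ga$.
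Let $\cA_a$ be the span of the $\xi_{v,p}$ for which $(v,p)$ is a column of
$M_a$, and let $\cB_a$ be the span of the $\eta_{v',q^{-1}}$ for which $(v',q)$
is a row.
None of these words $p$ or $q^{-1}$ ends with $a$.
Hence $\cA_a$, $r_a\cA_a$, $\cB_a$ and $r_a\cB_a$ are mutually orthogonal.
Regard $M_a$ as an operator from $\cA_a$ to $\cB_a$, and let $W_a$ be the
partial isometry in its polar decomposition, extended by zero.
Put
\[
C_a=(W_a+W_a^*)-r_a(W_a+W_a^*)r_a,\qquad
u_a(\theta)=\exp(\theta C_ar_a)\,r_a.
\]
The operator $C_a$ is a symmetric contraction which anticommutes with $r_a$.
So $C_ar_a$ is skew-symmetric and anticommutes with $r_a$.
It follows that $u_a(\theta)$ is an orthogonal involution, with
$u_a(0)=r_a$ and $u_a'(0)=C_a$.

Let $Q_a$ be the projection onto the sum of the four spaces above.
Then $u_a(\theta)-r_a=Q_a(u_a(\theta)-r_a)Q_a$ has norm at most $|\theta|$.
A basis vector belongs to $\cA_a$ or $\cB_a$ for at most $D$ letters $a$, and
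to $r_a\cA_a$ or $r_a\cB_a$ for at most one.
Hence $\sum_aQ_a\le\min(n,D+1)$, and therefore
\[
\Big\|\sum_a(u_a(\theta)-r_a)\otimes z_a\Big\|\le|\theta|\min(n,D+1)
\]
for every representation $z$.
Taking $z=u(\theta)^{\otimes(j-1)}$ and using~(\ref{eq-fell}) proves the first
inequality.

Now consider
\[
F(\theta)=\sum_{(v,w,v')\in E}
\langle u(\theta)(w)\,\xi_{v,1},\eta_{v',1}\rangle.
\]
This is a matrix coefficient of $X(u(\theta))$ for two vectors of norm
$\sqrt N$.
So $|F|\le N\Lambda$ on $[-\delta,\delta]$, where $\Lambda$ is the supremum in
the statement, and $|F|\le ND$ on $\R$.
Note that $\Lambda\ge1$, by~(\ref{eq-two}).
The function $F$ is entire, of exponential type at most $k$.
Summing over all edges and all ways of writing their reduced words as $paq$, we
get
\[
F'(0)=\sum\langle C_a\xi_{v,p},\eta_{v',q^{-1}}\rangle
=\sum_a{\rm Tr}(M_a^*W_a)=\|M\|_1.
\]
Multiply $F(\theta)$ by
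$\big(\sin(e\theta/\delta)/(e\theta/\delta)\big)^{\lceil\log D\rceil}$.
This does not change the derivative at $0$.
The new function is bounded by $N\Lambda$ on all of $\R$, and has exponential
type at most $k+e\lceil\log D\rceil/\delta$.
Bernstein's inequality \cite[Chapter 11]{Boa} says that an entire function of
exponential type $\tau$, bounded by $b$ on $\R$, has derivative bounded by
$\tau b$ on $\R$.
This proves the second inequality.
\eproof

Theorem~\ref{thm-main}(ii) shows in particular that the degree
$\gamma^{-2-o(1)}$, with which~\cite{JMRW} amplifies arbitrary expanders to
normalized eigenvalue $\gamma$, cannot be lowered to $O(\gamma^{-2})$ by any
product with the same locality.

\begin{corollary}
Let $0<\rho<1$ and $c>0$, and fix $n$ with $C_0\sqrt n\log^2n\le\rho n$.
Let $X$ be a product of degree $D$ and length at most $c\log(1/\gamma)$ such
that $\lambda(X(G))\le\gamma D$ for every $n$--graph with
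$\lambda(G)\le\rho n$.
If $\gamma$ is small enough in terms of $n$ and $c$, then
\[
D\ge\gamma^{-2}\big(\log(1/\gamma)\big)^{1/25}.
\]
\end{corollary}

\bproof
By Theorem~\ref{thm-real} for $u=r$, and by~(\ref{eq-two}), we have
$\gamma D\ge\sqrt D$.
So $\log D\ge2\log(1/\gamma)$, and Theorem~\ref{thm-main}(ii) applies when
$\gamma$ is small.
\eproof

It remains to see that the exponent in Theorem~\ref{thm-main}(i) is attained.
As in~\cite{RVW} and~\cite{BT}, we alternate steps in $G$ with steps in small
expanders.
The difference is that the first and the last of these expanders are unbalanced.

\begin{example}
Let $k\ge1$ and $n,q\ge3$ be integers, and let $D=q^{2k+1}$.
There is a product $X$ of degree $D$ and length at most $k$ such that
\[
\lambda(X(G))\le2^{k+3}D^{\frac{k+1}{2k+1}}
\]
for every $n$--graph $G$ with $\lambda(G)\le nq^{-k}$.
Adding the reversed edges makes the output undirected, and doubles both the
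degree and the bound.
\end{example}

\bproof
Let $V$ have a large even number, $N$, of elements.
We build a layered graph in which $V_0$ and $V_{k+1}$ are copies of $V$, and
$V_1,\dots,V_k$ are copies of $V\times\{1,\dots,q\}$.
For $1\le t<k$, take a random $q^2$--graph on $V\times\{1,\dots,q\}$, and join
each point of $V_t$ to its neighbours, regarded as points of $V_{t+1}$.
Using a random $q$--graph, join $v\in V_0$ to the neighbours of the $q$ points
$(v,i)$, regarded as points of $V_1$.
Join $V_{k+1}$ to $V_k$ in the same way.
Give each point $z$ of the layers $V_1,\dots,V_k$ a uniform random letter
$c(z)$.
All these choices are independent.
Each path $v,z_1,\dots,z_k,v'$ through the layers gives an edge
$(v,c(z_1)\cdots c(z_k),v')$ of $X$.
There are $q^{2k}\cdot q=D$ paths from each source and to each target.

Give the layers their uniform probability measures.
Let $h_t\colon L^2(V_{t+1})\to L^2(V_t)$ be the average over neighbours, and
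let $J$ denote the average over a whole layer.
By Friedman's theorem we may assume that $\|h_t-J\|\le2/q$ for $0<t<k$, and
that $\|h_t-J\|\le2/\sqrt q$ for $t=0$ and $t=k$.
Hence
\begin{equation}\label{eq-h}
\prod_{t=0}^k\|h_t-J\|\le2^{k+1}q^{-k}.
\end{equation}
Let $\pi_a$ be the involutions of $G$, acting on $\ell^2(\Omega)$, and let
$U_t=\bigoplus_{z\in V_t}\pi_{c(z)}$.
The adjoint of the normalized adjacency operator of $X(G)$ is
\[
T=h_0U_1h_1\cdots U_kh_k.
\]
On functions of mean zero that depend only on the cloud coordinate, it is
bounded by~(\ref{eq-h}).
So we now restrict the $\pi_a$ to the functions of mean zero on $\Omega$, where
$R=\frac1n\sum_a\pi_a$ has norm at most $q^{-k}$.

For $I\subseteq\{0,\dots,k\}$, let $T_I$ be obtained from $T$ by replacing $h_t$
by $J$ for all $t\in I$.
Expanding $(h_0-J)U_1\cdots U_k(h_k-J)$ gives
\[
\|T\|\le2^{k+1}q^{-k}+\sum_{I\ne\emptyset}\|T_I\|.
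\]
It thus suffices to show that $\|T_I\|\le2q^{-k}+o(1)$ with probability tending
to $1$ as $N\to\infty$, uniformly in $G$.
Let $i=\min I$ and $j=\max I$, and split $T_I$ into factors at each $J$.

The first factor, $h_0U_1\cdots h_{i-1}U_iJ$, sends a unit vector $\phi$ to the
function whose value at $v$ is the average of
$\pi_{c(z_1)}\cdots\pi_{c(z_i)}\phi$ over the $q^{2i}$ paths from $v$ to $V_i$.
Its squared norm is an average of inner products, over pairs of such paths.
By the usual first moment count, the expected number of cycles of any given
length in the layered graph stays bounded.
So for all but $o(N)$ points $v$, these paths form a tree.
For two distinct paths in a tree, the common letters cancel and the remaining
ones are independent.
The expected inner product is then $\|R^l\phi\|^2\le q^{-2k}$, for some
$l\ge1$.
There are only finitely many pairs of words, and by Chebyshev's inequality
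their frequencies differ from their expectations by $o(1)$.
This error does not depend on $G$ or $\phi$.
The first factor therefore has squared norm at most
$q^{-2i}+q^{-2k}+o(1)\le2q^{-2i}+o(1)$.

By symmetry, the last factor has squared norm at most $2q^{-2(k-j)}+o(1)$.
If $t<t'$ are consecutive elements of $I$, then by the same argument the factor
between them is within $o(1)$ of $R^{t'-t}$, whose norm is at most
$q^{-(t'-t)}$.
Multiplying these estimates gives $\|T_I\|\le2q^{-k}+o(1)$.
\eproof

\end{document}
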